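# A short proof of Orponen's radial projection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orponen proved that if $E,K\subset\mathbb R^2$ are Borel sets, $\dim E>0$, and $E$ is not contained in a line, then the radial projection of $K$ from some point of $E$ has dimension at least $\frac12\dim K$. We prove this with one application of the Cauchy–Schwarz inequality followed by dominated convergence. The proof is self-contained apart from Frostman's lemma, and it works unchanged in $\mathbb R^d$.

## 1. Introduction

Let $d\ge2$. Write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$, and put $\pi_x(y)=(y-x)/|y-x|$. The case $d=2$ of the following statement is the main theorem of Orponen's paper [O, Theorem 1.5].

**Theorem 1.** *Let $E,K\subset\mathbb R^d$ be Borel sets. Suppose that $\dim E>0$ and that $E$ is not contained in a line. Then there is $x\in E$ such that*
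$$\dim\pi_x(K\setminus\{x\})\ge\tfrac12\dim K .$$

### Previous work

Orponen's proof constructs nested subsets of $E$ and $K$ by induction on scales. At each scale it needs a structure theorem for the set of bad centres. Shmerkin [S, Appendix B] adapted the argument to obtain a quantitative and higher-dimensional variant.

The simplest earlier proof that I know of is due to Liu and Shen [LS, §§6 and 9]. It has two stages.

1. For two Frostman measures that vanish on lines, they prove that the mass of tubes decays with *some* positive exponent, on a set of pairs of positive measure. This stage uses a compactness lemma, a pigeonholing lemma to bound a maximal family of almost disjoint heavy tubes, the removal of points associated with two transversal heavy tubes, and a summation over doubly exponential scales.
2. They upgrade the exponent to $\frac12\dim K$ by separating nearly collinear triples from transversal ones.

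Stronger planar bounds are now known. Under the hypotheses of Theorem 1, Orponen, Shmerkin and Wang [OSW] proved
$$\sup_{x\in E}\dim\pi_x(K\setminus\{x\})\ge\min\{\dim E,\dim K,1\}.$$
Csörnyei and Stull [CS] improved the right side to $\min\{\frac12(\dim E+\dim K),\dim K,1\}$. These results do not give simpler proofs of Theorem 1. Both use deep Furstenberg set estimates. Moreover, [OSW] takes Shmerkin's version of Orponen's theorem as an input, and [CS] uses [OSW].

### What is new

The contribution is the proof. Its main point is that a count of triples, as in the second stage above, makes the first stage unnecessary.

Without any prior tube estimate, the count shows that a pair which is heavy for one measure at a fine scale is usually heavy for the *other* measure at a coarser scale. The error depends on the two scales only through their *ratio*. We may therefore send the top scale to zero and apply dominated convergence.

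This reaches every exponent below one half directly, for almost every pair. It needs no structure theory of bad points or tubes, no compactness lemma, no separation of supports and no preliminary exponent.

Several ingredients have precedents. The exponent $\frac12$ comes from intersecting transversal tubes, as in [O]. The splitting of triples and the device of looking at the first bad scale appear in [LS]. Exchanging the roles of two measures is used in the bootstrapping arguments of [SW, OSW].

The whole proof of Theorem 1 is in Section 2. Besides basic measure theory, it uses two textbook facts [M1, Chapter 8]. Call a compactly supported Borel probability measure $\mu$ *$s$-Frostman* if $\mu(B(z,r))\le Ar^s$ for some constant $A$ and all closed balls $B(z,r)$.

- **Frostman's lemma.** A Borel set of dimension greater than $s>0$ contains the support of an $s$-Frostman measure.
- **Mass distribution principle.** An $s$-Frostman measure vanishes on sets of dimension less than $s$.

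The appendices are not needed for Theorem 1. Appendix A shows that the same proof gives uniform constants. Appendix B gives a short proof of the other, independent result of [O], on $L^p$ densities.

## 2. The proof

For $x\ne y$, write $xy$ for the line through $x$ and $y$. The angle $\angle(\ell,\ell')\in[0,\pi/2]$ between two lines satisfies the triangle inequality. Let
$$V_\delta(x,y)=\{z\neq x:\ \angle(xz,xy)\le\delta\}$$
be the double cone with vertex $x$, axis $xy$ and aperture $\delta$.

Let $\mu$ be $s$-Frostman and $\nu$ be $t$-Frostman, where $s,t>0$. Put $P=\nu\times\mu$. The measures have no atoms, so we discard the $P$-null diagonal $\{x=y\}$. Define
$$f_\delta(x,y)=\mu(V_\delta(x,y)),\qquad g_\delta(x,y)=\nu(V_\delta(y,x)).$$
These functions are Borel in $(x,y)$, nondecreasing in $\delta$, and at most $1$. We deduce Theorem 1 from the following statement.

**Theorem 2.** *Suppose that $\mu(\ell)=0$ for every line $\ell$, and let $0<\alpha<\frac12$. Then for $P$-almost every $(x,y)$,*
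$$\sup_{\delta>0}\ \delta^{-\alpha s}f_\delta(x,y)<\infty .$$

Dilations preserve angles, so in proving Theorem 2 we may assume that both supports lie in a ball of diameter $1$. All points in §§2.1–2.2 are taken in this ball. Let $A$ be a Frostman constant for both measures.

### 2.1. Counting triples

**Lemma 3.** *For all $a,b,\delta,\rho>0$,*
$$P(f_\delta>a,\ g_\rho\le b)^2\ \le\ b+Aa^{-2}(4\pi\delta/\rho)^s .$$
*The same holds with $f$ and $g$ interchanged and $s$ replaced by $t$.*

The lemma assumes nothing about the measure of lines, so its second assertion follows from the first by symmetry.

*Proof.* Let $H=\{f_\delta>a,\ g_\rho\le b\}$. By Cauchy–Schwarz,
$$P(H)^2\le\int\nu\{x:(x,y)\in H\}^2\,d\mu(y)=(\nu\times\nu\times\mu)\{(x,x',y):\ (x,y),(x',y)\in H\}.$$

*Triples with $\angle(xy,x'y)\le\rho$.* Fix $(x,y)\in H$. Then $x'$ lies in $V_\rho(y,x)$, which has $\nu$-measure $g_\rho(x,y)\le b$. So these triples contribute at most $b$.

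*Triples with $\angle(xy,x'y)>\rho$.* Fix $x,x'$, and let $W$ be the set of $y$ that complete such a triple. It suffices to show that $\mu(W)\le Aa^{-2}(4\pi\delta/\rho)^s$.

Choose a maximal family of points $y_i\in W$ such that the lines $xy_i$ make pairwise angles greater than $2\delta$. The cones $V_\delta(x,y_i)$ are disjoint and each has $\mu$-measure greater than $a$, so there are at most $1/a$ of them. By maximality, the cones $V_{2\delta}(x,y_i)$ cover $W$. Do the same at $x'$, and intersect the two covers. This writes $W$ as a union of at most $a^{-2}$ pieces, such that any two points $y\ne z$ in one piece satisfy
$$\angle(xy,xz)\le4\delta,\qquad\angle(x'y,x'z)\le4\delta .$$

Hence $z$ is within distance $4\delta$ of both lines $xy$ and $x'y$. These lines cross at $y$ at an angle greater than $\rho$, so $yz$ makes an angle $\gamma>\rho/2$ with one of them. Therefore
$$4\delta\ge|y-z|\sin\gamma\ge|y-z|\,\rho/\pi .$$
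Each piece thus has diameter at most $4\pi\delta/\rho$, and so has $\mu$-measure at most $A(4\pi\delta/\rho)^s$. ∎

### 2.2. Proof of Theorem 2

For $r>0$ and integers $k\ge0$, define the set of heavy pairs at scale $2^{-k}r$ by
$$H_k(r)=\{f_{2^{-k}r}>2^{-\alpha sk}\}\ \cup\ \{g_{2^{-k}r}>2^{-\alpha tk}\}.$$
Note that $H_0(r)=\emptyset$. Let
$$p_k(r)=P\Big(H_k(r)\setminus\bigcup_{j<k}H_j(r)\Big)$$
be the probability that $k$ is the first heavy index.

**The $p_k(r)$ have a summable bound independent of $r$.** Put $\varepsilon=\frac12-\alpha$. For $k\ge1$ let $j=\lfloor\varepsilon k\rfloor<k$. Since $2\alpha k-(k-j)\le-\varepsilon k$, Lemma 3 gives
$$P\big(f_{2^{-k}r}>2^{-\alpha sk},\ \ g_{2^{-j}r}\le2^{-\alpha tj}\big)^2\le2^{-\alpha tj}+A(4\pi)^s\,2^{-\varepsilon sk}.\tag{1}$$
The same holds with $(f,s)$ and $(g,t)$ interchanged. These two events cover $H_k(r)\setminus H_j(r)$. Hence
$$p_k(r)\le C2^{-ck},\tag{2}$$
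where $C,c>0$ do not depend on $k$ or $r$.

**Each $p_k(r)$ tends to zero as $r\to0$.** By Markov's inequality and monotonicity in the scale,
$$p_k(r)\le2^{\alpha sk}\int f_r\,dP+2^{\alpha tk}\int g_r\,dP.\tag{3}$$
As $r\downarrow0$, the first integral decreases to $\int\mu(xy)\,dP=0$. The second decreases to the $\nu\times\nu\times\mu$ measure of the collinear triples $(x,x',y)$. This is also $0$, because $x\neq x'$ almost surely, and then $\mu(xx')=0$.

By dominated convergence,
$$P\Big(\bigcup_kH_k(r)\Big)=\sum_kp_k(r)\longrightarrow0\qquad(r\to0).$$
So almost every pair $(x,y)$ lies outside $\bigcup_kH_k(r)$ for some $r>0$. For such a pair, $f_{2^{-k}r}(x,y)\le2^{-\alpha sk}$ for all $k\ge0$. By monotonicity, $f_\delta(x,y)\le(2\delta/r)^{\alpha s}$ for all $\delta>0$. ∎

### 2.3. Proof of Theorem 1

Let $D=\dim K$. We may assume $D>0$.

Suppose first that $\dim(K\cap\ell)\ge D/2$ for some line $\ell$. Then any $x\in E\setminus\ell$ works, because $\pi_x|_\ell$ has a locally Lipschitz inverse.

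Otherwise, fix a $t$-Frostman measure $\nu$ supported in $E$, for some $t>0$. Let $D/2<s<D$, and let $\mu$ be an $s$-Frostman measure supported in $K$. Every line $\ell$ satisfies $\dim(K\cap\ell)<s$, so $\mu(\ell)=0$. Apply Theorem 2 with $\alpha=s/(2D)$, and put $\sigma=\alpha s=s^2/(2D)$. By Fubini's theorem, for $\nu$-almost every $x$ there is $M<\infty$ such that
$$G=\{y\in K\setminus\{x\}:\ f_\delta(x,y)\le M\delta^\sigma\text{ for all }\delta>0\}$$
has positive $\mu$-measure.

Cover $\pi_x(G)$ by countably many spherical caps of angular radii $\delta_i$. If the $i$-th cap contains $\pi_x(y)$ with $y\in G$, then its preimage under $\pi_x$ lies in $V_{2\delta_i}(x,y)$. Hence
$$0<\mu(G)\le M\sum_i(2\delta_i)^\sigma .$$
It follows that $\dim\pi_x(K\setminus\{x\})\ge s^2/(2D)$ for $\nu$-almost every $x$.

The measure $\nu$ does not depend on $s$. Letting $s\uparrow D$ along a sequence, we obtain $\dim\pi_x(K\setminus\{x\})\ge D/2$ for $\nu$-almost every $x\in E$. ∎

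## Appendix A. Uniform constants

Applications such as [OSW, §2.1] use a quantitative form of Orponen's theorem, taken from [S, Appendix B]. A small change of scales in §2.2 gives such a form, with any exponent below one half.

**Proposition 4.** *Given $s,t,\eta>0$ and $0<\beta<\frac12$, there is $\theta>0$ with the following property. Let $\mu$ and $\nu$ be $s$- and $t$-Frostman with constant $A$, supported in a common ball of diameter $1$. Suppose that, for some $w>0$, the $w$-neighbourhood of every line has $\mu$-measure at most $\theta$. Then, outside a set of $P$-measure at most $\eta$,*
$$f_\delta\le M\delta^{\beta s}\quad\text{and}\quad g_\delta\le M\delta^{\beta t}\qquad\text{for all }\delta>0,$$
*where $M$ depends only on $s,t,\eta,\beta,A,w$.*

*Proof.* Fix $\alpha\in(\beta,\frac12)$. Choose $N\ge1$ so that $A(4\pi2^{-N})^s\le1$ and $A(4\pi2^{-N})^t\le1$. In §2.2, replace the scales $2^{-k}r$ by
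$$r_k=2^{-k}(k+1)^{-N}r.$$
For $k\ge1$ we have $j=\lfloor\varepsilon k\rfloor<k/2$, so $2(j+1)\le k+1$ and $r_k/r_j\le2^{-N}2^{-(k-j)}$. The factor $A(4\pi)^s$ in (1) can thus be replaced by $1$, and (2) holds with constants depending only on $s,t,\alpha$.

Use (2) for large $k$ and (3) for the remaining $k$. This gives
$$P\Big(\bigcup_kH_k(r)\Big)\le\frac\eta2+C'\int(f_r+g_r)\,dP,\qquad C'=C'(s,t,\alpha,\eta).$$

If $r<w$, then $f_r\le\theta$. If $\angle(xy,x'y)\le r$, then the triangle with vertices $x,x',y$ has area at most $r/2$. So either $|x-x'|\le r/w$ or $\operatorname{dist}(y,xx')<w$. Therefore
$$\int g_r\,dP\le A(r/w)^t+\theta.$$

Take $\theta=\eta/(6C')$, and then $r<w$ with $A(r/w)^t\le\theta$. The union of the $H_k(r)$ now has measure at most $\eta$. Outside it, if $r_{k+1}<\delta\le r_k$, then
$$f_\delta\le2^{-\alpha sk}\le Mr_{k+1}^{\beta s}\le M\delta^{\beta s}$$
for a suitable $M$, because $\beta<\alpha$. For $\delta>r$, use $f_\delta\le1$. The same argument applies to $g_\delta$. ∎

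## Appendix B. The theorem on $L^p$ densities

We prove the second result of [O], stated there as Theorems 1.11 and 1.13. The argument keeps Orponen's reduction to orthogonal projections and his use of Kaufman's energy average. A dyadic frequency decomposition replaces his Sobolev trace inequality.

Write $I_s(\mu)=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)$. We use the standard formula
$$I_s(\mu)=c_{d,s}\int|\hat\mu(\xi)|^2|\xi|^{s-d}\,d\xi,\qquad 0<s<d,$$
from [M2, Theorem 3.10].

**Theorem 5 (Orponen).** *Put $m=d-1$. Let $m<s<d$ and $u=2m-s$. Let $\mu$ be a compactly supported Radon measure on $\mathbb R^d$ with $I_s(\mu)<\infty$. If $p>1$ and $pu<m(2-p)$, then*
$$\mathcal S_p=\{x\notin\operatorname{spt}\mu:\ \pi_{x\sharp}\mu\notin L^p(S^{d-1})\}$$
*has dimension at most $pu$.*

Since $0<u<m$, all $p>1$ close to $1$ are allowed. Letting $p\downarrow1$ shows that $\pi_{x\sharp}\mu$ is absolutely continuous for all $x\notin\operatorname{spt}\mu$ outside a set of dimension at most $2(d-1)-s$.

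*Proof.* By duality, $x\mapsto\|\pi_{x\sharp}\mu\|_p\in[0,\infty]$ is a supremum of continuous functions off $\operatorname{spt}\mu$. So $\mathcal S_p$ is Borel. Suppose that $\dim\mathcal S_p>pu$. Frostman's lemma gives a number $t$ with $pu<t<m(2-p)$ and a probability measure $\nu$ supported in $\mathcal S_p$ with $I_t(\nu)<\infty$.

*A band-limited estimate.* Let $F$ be a Schwartz function on $\mathbb R^m$ with $\hat F$ supported in $B(0,R)$, and let $\lambda$ be a finite measure. For any Borel function $\omega$ with $|\omega|=1$, majorising the indicator of $B(0,R)$ by a Gaussian gives
$$\int_{|\xi|\le R}|\widehat{\omega\lambda}|^2\,d\xi\lesssim R^m\iint e^{-\pi R^2|v-v'|^2}\,d\lambda(v)\,d\lambda(v')\lesssim R^{m-t}I_t(\lambda).$$
Choose $\omega$ with $F\bar\omega=|F|$. Parseval and Cauchy–Schwarz give
$$\int|F|\,d\lambda\lesssim R^{(m-t)/2}I_t(\lambda)^{1/2}\|F\|_2.$$
Also $\|F\|_\infty\le\|\hat F\|_1\lesssim R^{m/2}\|F\|_2$. Therefore
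$$\int|F|^p\,d\lambda\lesssim R^{(mp-t)/2}I_t(\lambda)^{1/2}\|F\|_2^p.\tag{4}$$

*Decomposition.* Take a Schwartz function $\phi$ on $\mathbb R^d$ with $\hat\phi=1$ on $B(0,\frac12)$ and $\hat\phi=0$ outside $B(0,1)$. Put $\phi_j=2^{jd}\phi(2^j\cdot)$, $h_0=\mu*\phi_0$, and $h_j=\mu*(\phi_j-\phi_{j-1})$ for $j\ge1$. Define
$$F_j(x,e)=\int_{\mathbb R}h_j(x+\tau e)\,d\tau,\qquad e\in S^{d-1}.$$
This depends on $x$ only through its orthogonal projection $\Pi_ex$ onto $e^\perp$. As a function on $e^\perp$, it has Fourier transform $\hat h_j|_{e^\perp}$. By Plancherel and polar coordinates, for $j\ge1$,
$$\int\|F_j(\cdot,e)\|_{L^2(e^\perp)}^2\,de=c_d\int|\hat h_j(\xi)|^2\,\frac{d\xi}{|\xi|}\lesssim2^{j(m-s)}I_s(\mu).\tag{5}$$

Put $q=1/(2-p)>1$. Since $tq<m$, we have $\int|\Pi_ev|^{-tq}\,de=C|v|^{-tq}$ with $C<\infty$. Minkowski's inequality then gives
$$\|I_t(\Pi_{e\sharp}\nu)\|_{L^q(de)}\lesssim I_t(\nu).\tag{6}$$

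Apply (4) on $e^\perp$ with $\lambda=\Pi_{e\sharp}\nu$ and $R=2^j$. Integrate in $e$, and use Hölder's inequality with exponents $2q$ and $2/p$. By (5) and (6),
$$\iint|F_j(x,e)|^p\,de\,d\nu(x)\lesssim2^{-j(t-pu)/2}\,I_t(\nu)^{1/2}I_s(\mu)^{p/2}\qquad(j\ge1).$$
Since $t>pu$ and $F_0$ is bounded, we obtain $\sum_j\|F_j(x,\cdot)\|_p<\infty$ for $\nu$-almost every $x$. Fix such an $x\in\mathcal S_p$.

*Conclusion.* For a continuous function $\psi\ge0$ on $S^{d-1}$, polar coordinates give
$$\int\psi(e)\sum_{j\le J}F_j(x,e)\,de=\int\frac{\psi(\pi_xy)+\psi(-\pi_xy)}{|x-y|^m}\,(\mu*\phi_J)(y)\,dy.$$
The left side is bounded in absolute value by $C_x\|\psi\|_{p'}$, uniformly in $J$.

The kernel on the right is integrable near $x$, and it is bounded and continuous away from $x$. Since $x\notin\operatorname{spt}\mu$, the functions $\mu*\phi_J$ tend to $0$ uniformly near $x$. So the right side converges to the integral of the kernel against $\mu$. This integral is at least $c_x\int\psi\,d\pi_{x\sharp}\mu$ for some $c_x>0$, because $\mu$ has compact support.

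By duality $\pi_{x\sharp}\mu\in L^p$, contradicting $x\in\mathcal S_p$. ∎
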